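\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Beyond Pesin: R\'{e}nyi entropies and expansion rates without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dynamical R\'{e}nyi entropies of a smooth invariant measure are usually
identified with generalized Lyapunov exponents by a box-counting estimate.
This generalized Pesin formula is proved here for all orders $0<\alpha<1$,
with no hyperbolicity or correlation hypothesis, for $C^{\infty}$
area-preserving surface diffeomorphisms and for nonsingular volume-preserving
flows in dimension three. It follows from a finite-time statement that holds
for arbitrary compositions of smooth surface maps. That statement fails for
$\alpha>1$ and for general compositions in dimension three. The formula itself
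fails for an analytic volume-preserving flow in dimension seven.
\end{abstract}

\section{Introduction}

Two families of ergodic parameters refine the entropy and the Lyapunov
exponents of a smooth system. The dynamical R\'{e}nyi entropies $K_B(\alpha)$
measure how unevenly probability is shared among the itineraries through a grid
of small boxes. The generalized Lyapunov exponents $L(t)$ are the growth rates
of the moments of the finite-time expansion \cite{Fujisaka,Benzi}. Since
\cite{GP,EP} the two have been related by
\begin{equation}
K_B(\alpha)=\frac{L(1-\alpha)}{1-\alpha}  \label{1.1}
\end{equation}
which extends the Pesin formula \cite{Pesin}.

Vilela Mendes \cite{VM} derived this relation for absolutely continuous
invariant measures. He concluded that the Legendre transform of the R\'{e}nyi
entropy is the deviation function of the expansion rate and, under a weak
correlation condition, that $K_B$ is a series in its cumulants. The derivation
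takes the probability of an itinerary to be inversely proportional to the
expansion along it. This estimate is heuristic. It neglects the folding of the
boxes, and the moments may be dominated by the rare orbits where folding
matters.

Rigorous results on the R\'{e}nyi entropies concern uniformly hyperbolic
systems, Gibbs measures or strongly mixing processes \cite{Bessis,TV1,HV}.
Time-dependent expanding maps are treated in \cite{Kawan}, and corrections for
nonhyperbolic attractors are discussed in \cite{GBP}. Without hyperbolicity,
the two ends of the range $0\leq\alpha\leq1$ are understood. At $\alpha=1$
there is the Pesin formula, recently extended to non-smooth systems \cite{BCJ}.
At $\alpha=0$ there is Kozlovski's integral formula for the topological entropy
of $C^{\infty}$ maps \cite{Kozlovski}, based on \cite{Przytycki,Yomdin}, and
its refinement for surfaces by Zang \cite{Zang}. For the intermediate orders no
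general proof seems to have been published.

In this paper (\ref{1.1}) is proved for $0<\alpha<1$, for every $C^{\infty}$
surface diffeomorphism and every nonsingular $C^{\infty}$ three-dimensional
flow that preserves a smooth positive density. This includes the standard map
at every parameter value, and Hamiltonian systems with two degrees of freedom
on compact regular energy levels. Neither ergodicity nor decay of correlations
is needed. The proof uses no invariant manifolds, and it also applies to
time-dependent and dissipative maps.

Section 2 defines the expansion rate and gives an inequality valid in all
dimensions. The reverse inequality, which is the main result, is proved in
Section 3. Then, in Section 4, Eq.~(\ref{1.1}) and the statement on deviation
functions are deduced. Section 5 shows that the restrictions on the order and
on the dimension cannot be dropped.

\section{Finite-time expansion rates. An orbit graph approach}

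Let $M$ be a compact connected Riemannian manifold of dimension $d$, without
boundary, and $\mu$ its normalized volume. Let $\mathcal{F}$ be a set of
$C^{\infty}$ local diffeomorphisms of $M$, bounded in the $C^r$ norm for each
$r$, with $|\det Df|$ bounded away from zero. For a word $f_1,\dots,f_n$ in
$\mathcal{F}$ put $F_0=\mathrm{Id}$ and $F_k=f_k\circ\cdots\circ f_1$. Let
$B_n(x,\varepsilon)$ be the open ball for the distance
$d_n(x,y)=\max_{0\leq k\leq n}\mathrm{dist}(F_kx,F_ky)$. A single map
corresponds to $\mathcal{F}=\{f\}$. Invariance of $\mu$ is not assumed until
Section 4.

The letter $c$ denotes positive constants, which may change from line to line
but do not depend on $n$, on the word or on the point. The notation
$A\lesssim B$ means that for every $\delta>0$ one has
$A\leq c_{\delta}e^{\delta n}B$, with the same uniformity.

\begin{definition}
The \textit{orbit expansion rate} is
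\begin{equation}
\Lambda_n(x)=\det\Big(\sum_{k=0}^{n}DF_k(x)^{\ast}DF_k(x)\Big)^{1/2}
\label{2.1}
\end{equation}
\end{definition}

This is the volume element of the graph $x\mapsto(F_0x,\dots,F_nx)$, which was
used by Gromov for holomorphic maps \cite{Gromov2}. It is at least $1$, and at
least the product of the singular values of $DF_n$ that exceed $1$. Call
\textit{orbit covector} the pull-back of a unit covector by one of the $F_k$.
By the Cauchy--Binet formula, up to a factor polynomial in $n$,
\begin{equation}
\Lambda_n\ \text{ equals the largest }\ |\xi_1\wedge\cdots\wedge\xi_d|
\ \text{ over orbit covectors }\xi_i  \label{2.2}
\end{equation}

Some regularity of the partitions is necessary, because for $\alpha<1$ the
supremum of the R\'{e}nyi entropy over all partitions is infinite in any
aperiodic system \cite{TV2}. A finite partition $\Phi$ is called a \textit{box
partition} if there are finitely many smooth functions $h_i$, each having $0$
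as a regular value, whose signs at $x$ determine the element containing $x$
whenever none of them vanishes. Cubic grids on a torus are examples, and so are
partitions generated by small balls. The elements of
$\bigvee_{k=0}^{n}F_k^{-1}\Phi$ with positive measure are the \textit{cells}.
The cell containing $x$ is denoted by $C(x)$.

\begin{definition}
For $\alpha>0$, $\alpha\neq1$, let
\begin{equation}
H_n(\Phi,\alpha)=\frac{1}{1-\alpha}\ln\sum_{C}\mu(C)^{\alpha},\qquad
S_n(\alpha)=\frac{1}{1-\alpha}\ln\int\Lambda_n^{1-\alpha}d\mu  \label{2.3}
\end{equation}
For an infinite sequence of maps, the \textit{box R\'{e}nyi entropy} and the
\textit{expansion exponent} are
\begin{equation*}
K_B(\alpha)=\liminf_{\mathrm{diam}\,\Phi\rightarrow0}\
\limsup_{n\rightarrow\infty}\frac{H_n(\Phi,\alpha)}{n},\qquad
\chi(\alpha)=\limsup_{n\rightarrow\infty}\frac{S_n(\alpha)}{n}
\end{equation*}
where $\Phi$ runs over box partitions.
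\end{definition}

Write $\Vert g\Vert_r$ for the largest supremum norm of the derivatives of $g$
of orders $1,\dots,r$. The lemma of Yomdin and Gromov \cite{Yomdin,Gromov1}
(see also \cite{Burguet1}) is the following. If
$g:[0,1]^d\rightarrow\mathbb{R}^d$ is $C^r$ and $\Vert D^rg\Vert\leq A$ with
$A\geq1$, then $\{|g|\leq1\}$ is covered by the images of at most
$\kappa(d,r)A^{d/r}$ maps $\xi:[0,1]^d\rightarrow[0,1]^d$ with
$\Vert\xi\Vert_r\leq1$ and $\Vert g\circ\xi\Vert_r\leq1$. After a bounded
subdivision one may also require that $\Vert h\circ\xi\Vert_r\leq1$ whenever
$\Vert h\Vert_r\leq1$.

The usual iteration of this lemma works for words. Let $\Gamma\geq2$ bound
$\Vert Df\Vert$. Given $\delta$ and $r$, increase $r$ until
$d\ln\Gamma<r\delta/2$. Group the maps in blocks of length $N$, and read the
blocks in exponential charts along the orbit of $x$, magnified by
$1/\varepsilon_0$. If $\varepsilon_0$ is small then, on the ball of radius
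$d+2$, each block has first derivative at most $2\Gamma^N$ and derivatives of
orders $2,\dots,r$ at most $1$. Apply the lemma once per block, discarding the
pieces that miss $B_n(x,\varepsilon_0)$. Each application multiplies the number
of pieces by at most $\kappa'(d,r)\Gamma^{Nd/r}$. Taking $N$ with
$\ln\kappa'<N\delta/2$, one obtains:

\medskip

(Y) \textit{For all $\delta>0$ and $r\geq1$ there are $\varepsilon_0$ and $c$
such that every $B_n(x,\varepsilon_0)$ is covered by the images of at most
$ce^{\delta n}$ maps $\sigma:[0,1]^d\rightarrow M$ with
$\Vert F_k\circ\sigma\Vert_r\leq c$ for $0\leq k\leq n$.}

\medskip

Here the norms are taken in a fixed embedding of $M$. By the area formula, the
integral of $\Lambda_n$ over the image of one $\sigma$ is at most
$c(n+1)^{d/2}$. Hence, for every $\delta>0$ and a suitable $\varepsilon_0$,
\begin{equation}
\int_{B_n(x,\varepsilon_0)}\Lambda_n\,d\mu\leq ce^{\delta n}  \label{2.4}
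\end{equation}

If $\mathrm{diam}\,\Phi<\varepsilon_0$, every cell lies in such a ball. For
$\alpha<1$, Jensen's inequality gives
$\int_C\Lambda_n^{1-\alpha}d\mu\leq\mu(C)^{\alpha}(\int_C\Lambda_nd\mu)^{1-\alpha}$,
and for $\alpha>1$ it gives the opposite inequality. Summing over the cells
extends one half of Kozlovski's formula to all orders:

\begin{proposition}
In any dimension, for every $\delta>0$ there are $\varepsilon_0$ and $c$ such
that $S_n(\alpha)\leq H_n(\Phi,\alpha)+\delta n+c$ whenever
$\mathrm{diam}\,\Phi<\varepsilon_0$. In particular
$\chi(\alpha)\leq K_B(\alpha)$ for all $\alpha>0$, $\alpha\neq1$.
\end{proposition}

\section{Dynamical R\'{e}nyi entropies and moments of the expansion rate}

For the reverse inequality, a cell of small measure must force a large
expansion rate on a set of comparable measure. This will be shown under the
following hypothesis.

\medskip

(T) \textit{The maps in $\mathcal{F}$ preserve $d-2$ commuting smooth vector
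fields that are linearly independent at every point.}

\medskip

On a surface (T) is no restriction. In dimension three it holds for the
time-one map of any flow without fixed points.

It is convenient to compare truncations instead of powers. For $v>0$ let
\begin{equation}
Z_n(v)=\sum_C\min(1,v\mu(C)),\qquad W_n(v)=\int\min(\Lambda_n,v)\,d\mu
\label{3.1}
\end{equation}
No constant below depends on $v$. Applying (\ref{2.4}) in each cell gives
$W_n(v)\leq ce^{\delta n}Z_n(v)$ when $\mathrm{diam}\,\Phi<\varepsilon_0$. The
aim is to prove $Z_n(v)\lesssim W_n(v)$, and it suffices to consider large $n$.

The method is to slice a dynamical ball twice by straight lines, first at time
$0$ and then at a time chosen by the first slicing. Successive slicing is in
the spirit of Christ's method of refinements \cite{Christ}. The control of
iterated curves by the Landau--Kolmogorov inequality follows Burguet
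\cite{Burguet2}.

\medskip

\textit{Reduction to the plane.} Fix $x$ and put $x_k=F_k(x)$. Let $\varphi^s$,
$s\in\mathbb{R}^{d-2}$, be the joint flow of the vector fields. Identify
isometrically with $\mathbb{R}^2$ the plane orthogonal to them at $x_k$. The
maps $(z,s)\mapsto\varphi^s(\exp_{x_k}z)$ are charts of uniform size with
uniformly bounded derivatives. Since $f_k$ commutes with $\varphi^s$, it reads
\begin{equation}
(z,s)\mapsto(g_k(z),\,s+\tau_k(z)),\qquad g_k(0)=0,\quad\tau_k(0)=0
\label{3.2}
\end{equation}
On a disc of fixed radius, $g_k$, its local inverse and $\tau_k$ have uniformly
bounded derivatives of each order. Enlarge $\Gamma$ so that it bounds
$\Vert Dg_k^{\pm1}\Vert$. Let $G_k=g_k\circ\cdots\circ g_1$ and
\begin{equation*}
U(a)=\{z:\ |G_k(z)|<a\ \text{ for }0\leq k\leq n\}
\end{equation*}
For small $a$, each $G_k$ is a diffeomorphism from $U(a)$ onto its image. The
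$2n+2$ components of $G_0,\dots,G_n$ will be called \textit{coordinates}. Put
\begin{equation*}
J(z)=\max_{\phi,\psi}|\det D(\phi,\psi)(z)|
\end{equation*}
the maximum being over pairs of coordinates. Lengths and areas are denoted by
$|\cdot|$. Fix $\delta>0$ and set
\begin{equation*}
\rho=n^{-2},\qquad\theta=e^{-\delta n}
\end{equation*}

\textit{Coordinates along a segment.} Let $0\leq j\leq n$, let $a=\rho$ or
$a=2\rho$, and let $\ell$ be a straight line. Let $I$ be a connected component
of $\ell\cap G_jU(a+\rho)$ that meets $G_jU(a)$. Through $G_j^{-1}$, the
coordinates become functions of arc length on $I$. For large $n$ they have two
properties:
\begin{equation}
|\phi''|\leq\frac{\rho}{4\theta|I|^2}\quad
\text{on $I$, for every coordinate $\phi$}  \label{3.3}
\end{equation}
\begin{equation}
|\phi'|\geq\frac{\rho}{4|I|}\quad
\text{on a subinterval of length $\theta|I|$, for some $\phi$}  \label{3.4}
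\end{equation}

To prove (\ref{3.3}), choose $r\geq3$ with $2\ln(\Gamma+1)<r\delta$.
Parametrize $I$ affinely by $(0,1)$, let $\gamma_k$ be its image under
$G_k\circ G_j^{-1}$, and put $A_k=\max(1,\sup|\gamma_k^{(r)}|/\rho)$. Since
$|\gamma_k|\leq3\rho$, the Landau--Kolmogorov inequality
\begin{equation*}
\sup|\gamma^{(i)}|\leq c_r\Big(\sup|\gamma|
+(\sup|\gamma|)^{1-i/r}(\sup|\gamma^{(r)}|)^{i/r}\Big)
\end{equation*}
gives $|\gamma_k^{(i)}|\leq c\rho A_k^{i/r}$ for $1\leq i\leq r$. The curves
$\gamma_{k+1}$ and $\gamma_{k-1}$ are the images of $\gamma_k$ by $g_{k+1}$ and
$g_k^{-1}$. In the Fa\`{a} di Bruno formula for their $r$-th derivative, the
term containing $\gamma_k^{(r)}$ is at most $\Gamma\rho A_k$. Every other term
contains at least two derivatives of $\gamma_k$, with orders adding up to $r$,
and is at most $c\rho^2A_k$. Hence $A_{k\pm1}\leq(\Gamma+1)A_k$ for large $n$.
As $\gamma_j$ is affine, $A_j=1$. Therefore
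$|\gamma_k''|\leq c\rho(\Gamma+1)^{2n/r}\leq\rho/(4\theta)$, which is
(\ref{3.3}).

At an end point of $I$ one has $|\gamma_k|=a+\rho$ for some $k$, whereas
$|\gamma_k|<a$ somewhere on $I$. So a component $\phi$ of $G_k$ varies by at
least $\rho/2$, and $|\phi'|\geq\rho/(2|I|)$ at some point. By (\ref{3.3}),
$|\phi'|\geq\rho/(4|I|)$ within distance $\theta|I|$ of that point. This proves
(\ref{3.4}).

\medskip

\textit{First slicing.} Take $j=0$, $a=\rho$ and the horizontal lines. Let $V$
be the union of all the corresponding intervals $I$. It is open and
$U(\rho)\subset V\subset U(2\rho)$. The length $l(z)$ of the interval through
$z\in V$ is a lower semicontinuous function. For each coordinate $\phi$ define
\begin{equation*}
E_{\phi}=\Big\{z\in V:\ |\partial_1\phi(z)|\geq\frac{\rho}{4l(z)}\Big\}
\end{equation*}
By (\ref{3.4}) and Fubini's theorem, $\sum_{\phi}|E_{\phi}|\geq\theta|V|$. Fix
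a coordinate $\phi$ for which $E=E_{\phi}$ satisfies
$|E|\geq\theta|V|/(2n+2)$.

If $\phi$ takes the same value at two points of $E\cap I$, then $\phi'$
vanishes between them. By (\ref{3.3}) both points are at distance at least
$\theta|I|$ from that zero. So $\phi$ is at most $1/\theta$ to one on
$E\cap I$, and it sends the length measure of $E\cap I$ to a measure with
density at most $4|I|/(\theta\rho)$. Now sum over the intervals and integrate
over the lines. The image under $\phi$ of the area measure of $E$ has a density
$w$ with
\begin{equation*}
w\leq w_0=\frac{4|V|}{\theta\rho},\qquad\int w(b)\,db=|E|
\end{equation*}
Since $\min(1,vw)\geq w\min(1/w_0,v)$, it follows that
\begin{equation}
\int\min(1,vw(b))\,db\geq\frac{\theta}{2n+2}
\min\Big(\frac{\theta\rho}{4},\,v|U(\rho)|\Big)  \label{3.5}
\end{equation}

\textit{Second slicing.} The chosen $\phi$ is a component of some $G_j$.
Therefore $G_j$ maps the level set $\{\phi=b\}$ into a straight line $\ell_b$.
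The functions $\ln|\det Dg_k|$ are uniformly Lipschitz and $n\rho\rightarrow0$,
so on $U(3\rho)$
\begin{equation*}
D/2\leq|\det DG_j|\leq2D,\qquad D=|\det DG_j(0)|
\end{equation*}
Let $T_b=\ell_b\cap G_jU(2\rho)$. Because $E\subset U(2\rho)$, one has
$w(b)\leq2|T_b|/D$ for almost every $b$.

Apply (\ref{3.4}), with $a=2\rho$, to each component $I$ of
$\ell_b\cap G_jU(3\rho)$ that meets $T_b$. There is a coordinate $\psi$ such
that, on a subinterval of length $\theta|I|$,
\begin{equation*}
J\circ G_j^{-1}\geq|\det D(\phi,\psi)|=|\det DG_j|\,|\psi'|
\geq\frac{D\rho}{8|I|}
\end{equation*}
These intervals $I$ cover $T_b$. Changing variables by $G_j$,
\begin{eqnarray*}
\int_{U(3\rho)}\min(J,v)\,dz
&\geq&\frac{1}{2D}\int\sum_I\theta|I|\min\Big(\frac{D\rho}{8|I|},v\Big)db\\
&\geq&\frac{\theta}{2}\int\min\Big(\frac{\rho}{8},\frac{v|T_b|}{D}\Big)db
\ \geq\ \frac{\theta\rho}{16}\int\min(1,vw(b))\,db
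\end{eqnarray*}
Together with (\ref{3.5}) this gives
\begin{equation}
\int_{U(3\rho)}\min(J,v)\,dz\geq
\frac{\theta^3\rho^2}{128(n+1)}\min(1,v|U(\rho)|)  \label{3.6}
\end{equation}

\textit{Return to $M$.} Let $Q=\{s\in\mathbb{R}^{d-2}:|s|<\rho\}$, a factor
that is absent when $d=2$. In the chart at $x$, $U(\rho)\times Q$ contains
$B_n(x,a_n)$ with $a_n=c_0n^{-2}$. Since $|\tau_k(z)|\leq c|z|$, the set
$U(3\rho)\times Q$ is contained in $B_n(x,b_n)$ with $b_n=c_1/n$. The wedge
product of $d\phi$, $d\psi$ and $ds_1,\dots,ds_{d-2}$ shows that
$J\lesssim\Lambda_n$ on this set. As $\delta$ was arbitrary, (\ref{3.6}) yields
\begin{equation}
\min\big(1,v\mu(B_n(x,a_n))\big)\lesssim
\int_{B_n(x,b_n)}\min(\Lambda_n,v)\,d\mu  \label{3.7}
\end{equation}
for every $x$. This is the rigorous substitute for the box-counting estimate.

Choose a maximal $a_n$-separated set $\{y_i\}$ for $d_n$. The balls
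$B_i=B_n(y_i,a_n)$ cover $M$. The maps $\sigma$ in (Y) are uniformly Lipschitz
for $d_n$ and $b_n\rightarrow0$, so for large $n$ a ball of radius $b_n$
contains at most $ce^{\delta n}a_n^{-d}$ of the $y_i$. The balls
$B_n(y_i,b_n)$ therefore overlap with multiplicity $\lesssim1$, and
\begin{equation}
\sum_i\min(1,v\mu(B_i))\lesssim W_n(v)  \label{3.8}
\end{equation}

\textit{From balls to boxes.} Fix a box partition $\Phi$ and $R>0$. There is
$\Delta\geq1$ with $f_{\ast}\mu\leq\Delta\mu$ for all $f\in\mathcal{F}$,
because the degrees are bounded and the Jacobians are bounded below. Put
$R'=R+1+\ln\Delta$ and $\eta=e^{-R'n}$. Let $X$ be the set of points where
$|h_m\circ F_k|\leq\eta$ for some defining function $h_m$ and some $k\leq n$.
Since $0$ is a regular value of each $h_m$,
\begin{equation*}
\mu(X)\leq c(n+1)\Delta^n\eta\leq ce^{-Rn}
\end{equation*}

Given $\delta$, use (Y) with $r>dR'/\delta$ to cover $B_i$. Divide the domain
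of each $\sigma$ into at most $c\eta^{-d/r}\leq ce^{\delta n}$ cubes, on which
every $h_m\circ F_k\circ\sigma$ differs from a Taylor polynomial of degree less
than $r$ by at most $\eta$. Outside $X$, the signs of these polynomials are
nonzero and determine the cell. By Warren's theorem \cite{Warren}, $N\geq d$
real polynomials of degree at most $r$ in $d$ variables have at most
$(4erN/d)^d$ patterns of nonzero signs. Here $N\leq cn$. Hence
$B_i\setminus X$ meets $\lesssim1$ cells.

The function $\min(1,\cdot)$ is subadditive. For $1\leq v\leq e^{Rn}$, using
(\ref{3.8}) and $W_n(v)\geq1$,
\begin{equation}
Z_n(v)\leq v\mu(X)+\sum_i\sum_C\min\big(1,v\mu(C\cap B_i\setminus X)\big)
\lesssim W_n(v)  \label{3.9}
\end{equation}
For $v\leq1$ one simply has $Z_n(v)=W_n(v)=v$.

\medskip

\textit{Moments.} For $0<\alpha<1$ and $u>0$,
\begin{equation*}
u^{1-\alpha}=\alpha(1-\alpha)\int_0^{\infty}\min(u,v)\,v^{-1-\alpha}dv
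\end{equation*}
So integration of $Z_n(v)$ and $W_n(v)$ against
$\alpha(1-\alpha)v^{-1-\alpha}dv$ gives $\sum_C\mu(C)^{\alpha}$ and
$\int\Lambda_n^{1-\alpha}d\mu$. Choose $R$ with $\alpha R>\ln\#\Phi$. Since
$Z_n(v)\leq(\#\Phi)^{n+1}$, the range $v>e^{Rn}$ contributes a bounded amount
to the first integral. The second is at least $1$. By (\ref{3.9}),
$\sum_C\mu(C)^{\alpha}\lesssim\int\Lambda_n^{1-\alpha}d\mu$. With Proposition 1
this proves the main result:

\begin{proposition}
Let $M$ be a surface or, more generally, let (T) hold. For every $\delta>0$
there is $\varepsilon_0>0$ such that every box partition $\Phi$ of diameter
less than $\varepsilon_0$ has the following properties.

(i) For each $R>0$ there is $c$ such that, for all words and all
$0<v\leq e^{Rn}$,
\begin{equation*}
c^{-1}e^{-\delta n}W_n(v)\leq Z_n(v)\leq ce^{\delta n}W_n(v)
\end{equation*}

(ii) For each $0<\alpha<1$ there is $c$ such that, for all words,
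\begin{equation}
|H_n(\Phi,\alpha)-S_n(\alpha)|\leq\delta n+c  \label{3.10}
\end{equation}

The upper bounds on $Z_n$ and $H_n$ hold for box partitions of any diameter.
Consequently, for every infinite sequence of maps in $\mathcal{F}$,
\begin{equation*}
K_B(\alpha)=\chi(\alpha),\qquad0<\alpha<1
\end{equation*}
and the lower limit over $\Phi$ in the definition of $K_B$ is both a limit and
a supremum.
\end{proposition}

Since the constants do not depend on the word, the result applies to every
realization of a random composition, and to time-dependent planar stirring with
bounded derivatives on a closed surface. Statement (i) contains more than the
equality of moments. With $v=e^{ny}$, it compares the averages of
$\min(1,e^{-ny}\Lambda_n(x))$ and $\min(1,e^{-ny}/\mu(C(x)))$. These are
smoothed tail probabilities of the expansion and of the information, and no
convexity of their rates is required.

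\section{Generalized Lyapunov exponents and deviation functions}

Now let $f$ be a single $C^{\infty}$ diffeomorphism that preserves $\mu$ and
satisfies (T). Define
\begin{equation}
Y_n=\frac1n\ln\Vert Df^n\Vert,\qquad
L(t)=\limsup_{n\rightarrow\infty}\frac1n\ln\int e^{ntY_n}d\mu  \label{4.1}
\end{equation}
The function $L$ is finite and convex. For $t\geq0$ it is nonnegative, because
$\Vert Df^n\Vert\geq1$.

By (\ref{3.2}), each orbit covector at $x$ is a combination, with $O(n)$
bounded coefficients, of $ds_1,\dots,ds_{d-2}$ and the differentials of the
coordinates. The latter span only two dimensions, so (\ref{2.2}) gives
$\Lambda_n(x)\lesssim J(0)$. If $\phi$ is a component of $G_j$ and $\psi$ a
component of $G_k$, with $j\leq k$, then at the origin
\begin{equation*}
|\det D(\phi,\psi)|\leq|\det DG_j|\,\Vert D(G_k\circ G_j^{-1})\Vert
\leq c\Vert Df^{k-j}(f^jx)\Vert
\end{equation*}
Here $\det DG_j(0)$ is bounded because $f$ preserves both the volume and the
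vector fields. Thus
\begin{equation*}
\Vert Df^n(x)\Vert\leq\Lambda_n(x)\lesssim
\max_{0\leq j\leq k\leq n}\Vert Df^{k-j}(f^jx)\Vert
\end{equation*}
By invariance of $\mu$, for $t>0$,
\begin{equation*}
\int\Vert Df^n\Vert^td\mu\leq\int\Lambda_n^td\mu
\lesssim\max_{m\leq n}\int\Vert Df^m\Vert^td\mu
\end{equation*}
Hence $(1-\alpha)\chi(\alpha)=L(1-\alpha)$ for $0<\alpha<1$, and
Proposition 2 gives (\ref{1.1}).

Consider now the Legendre transform
\begin{equation}
I(y)=\sup_{0<\alpha<1}(1-\alpha)\big(y-K_B(\alpha)\big)
=\sup_{0<t<1}\big(ty-L(t)\big)  \label{4.2}
\end{equation}
Markov's inequality gives
$\mu\{Y_n\geq y\}\leq e^{-nty}\int e^{ntY_n}d\mu$ for $t>0$. For a lower bound,
the usual change of measure \cite{Ellis} may be applied along a subsequence.
Suppose $y=L'(t)$ with $0<t<1$, so that $I(y)=ty-L(t)$. Take a subsequence that
realizes the upper limit $L(t)$, and let $\nu_n$ be the probability
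proportional to $e^{ntY_n}\mu$. For $\eta>0$ and small $s>0$, the exponential
rate of $\nu_n\{Y_n\geq y+\eta\}$ along the subsequence is at most
\begin{equation*}
L(t+s)-L(t)-s(y+\eta)<0
\end{equation*}
The same argument with $-s$ bounds $\nu_n\{Y_n\leq y-\eta\}$. Eventually,
therefore,
\begin{equation*}
\mu\{|Y_n-y|<\eta\}\geq\frac12e^{-nt(y+\eta)}\int e^{ntY_n}d\mu
\end{equation*}
Collecting these facts:

\begin{proposition}
Let $f$ be a $C^{\infty}$ area-preserving diffeomorphism of a closed surface,
or the time-one map of a $C^{\infty}$ volume-preserving flow without fixed
points on a closed three-manifold. Then
\begin{equation}
K_B(\alpha)=\frac{1}{1-\alpha}\limsup_{n\rightarrow\infty}\frac1n
\ln\int\Vert Df^n\Vert^{1-\alpha}d\mu,\qquad0<\alpha<1  \label{4.3}
\end{equation}
For all $y$, $\limsup_n\frac1n\ln\mu\{Y_n\geq y\}\leq-I(y)$. At every
$t\in(0,1)$ where $L$ is differentiable, hence at all but countably many $t$,
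the value $y=L'(t)$ satisfies
\begin{equation}
\lim_{\eta\rightarrow0}\limsup_{n\rightarrow\infty}\frac1n
\ln\mu\{|Y_n-y|<\eta\}=-I(y)  \label{4.4}
\end{equation}
\end{proposition}

In this range of orders, Eq.~(\ref{4.4}) is the statement on deviation
functions proposed in \cite{VM}. The cumulant series of \cite{VM} corresponds
to the case where the $n$-step moment factorizes into one-step moments.
Eq.~(\ref{4.3}) retains all the correlations and needs no such factorization.
By Jensen's inequality and the Pesin formula, $L(t)\geq th_{\mu}(f)$ for all
real $t$. So $K_B(\alpha)\rightarrow h_{\mu}(f)$ as $\alpha\uparrow1$ whenever
$L$ is differentiable at $0$. Convergence of the sequence in (\ref{4.3}) is not
claimed.

\section{Range of validity of the generalized Pesin formula}

Three examples delimit these results. In all of them $\Phi$ is any box
partition of sufficiently small diameter, $t=1-\alpha$, and one uses
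\begin{equation}
\sum_C\mu(C)^{\alpha}=\int\mu(C(x))^{-t}d\mu  \label{5.1}
\end{equation}

\textit{Orders larger than one.} Let $\alpha>1$ and choose an even $r$ with
$(r-1)(\alpha-1)>1$. On $\mathbb{R}^2/\mathbb{Z}^2$ let $A$ be the automorphism
$(x_1,x_2)\mapsto(2x_1+x_2,x_1+x_2)$, with eigenvalue $\lambda>1$. Let $b$ be a
nonzero linear form with $b\circ A=b/\lambda$, and let
\begin{equation*}
P(x_1,x_2)=(x_1,x_2+u(x_1)),\qquad u(x_1)=\sin^r\pi x_1
\end{equation*}
The word consists of $k$ copies of $A$, then $P$, then $k$ copies of $A^{-1}$.
Use as variable the position $x$ at time $k$. The orbit covectors are bounded
combinations of $dx_1$, $dx_2$, $\lambda^kdb$ and
$\lambda^kd(b\circ P)=\lambda^k(db+\beta u'dx_1)$, with $\beta\neq0$. So
$\Lambda_n\lesssim\lambda^k(1+\lambda^k|u'|)$. The strip
$|x_1|\leq\lambda^{-k/(r-1)}$ then gives
\begin{equation*}
\lambda^{-k(\alpha-1)}\lambda^{-k/(r-1)}\lesssim\int\Lambda_n^{1-\alpha}d\mu
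\end{equation*}
On a cell, $b$ and $b\circ P$ vary by at most $c\lambda^{-k}$, and therefore so
does $u$. If $s$ is the distance from $x_1$ to $\frac12\mathbb{Z}$, this
implies $\mu(C(x))\leq c\lambda^{-k}\min(\lambda^{-k/r},\lambda^{-k}s^{1-r})$.
By (\ref{5.1}),
\begin{equation*}
\sum_C\mu(C)^{\alpha}\leq c\lambda^{-k(\alpha-1)}\lambda^{-k\alpha/r}
\end{equation*}
Since $\alpha/r>1/(r-1)$, the difference $H_n-S_n$ grows linearly with $n$.

\medskip

\textit{Dimension three.} Let $0<\alpha<1$, $\gamma=\min(t/2,1-t)$, and let
$r>2/\gamma$ be even. On $(\mathbb{R}/\pi\mathbb{Z})^3$ use the variables
$X=(X_1,X_2)$ and $y=\tan\vartheta$. The volume is proportional to
$m(y)\,dy\,dX$, with $m(y)=1/(1+y^2)$. Let
$u(X)=(\sin^2X_1+\sin^2X_2)^{r/2}$. All the maps fix $X$. One applies $k$ times
$y\mapsto y/e$, once $y\mapsto y+u(X)$, $k$ times $y\mapsto ey$, and finally
$N$ times $\vartheta\mapsto2\vartheta$. Before the last stage, $y$ has become
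\begin{equation*}
Y=y+\omega,\qquad\omega=e^ku(X)
\end{equation*}

The set $\{|y|\leq1,\ \omega\leq1\}$ has measure at least $ce^{-2k/r}$. On a
cell that meets it, $|y|\leq2$, $|Y|\leq3$, and $Y$ is confined to an interval
of length $c2^{-N}$. Such a cell has measure at most $ce^{-2k/r}2^{-N}$. By
(\ref{5.1}),
\begin{equation}
\sum_C\mu(C)^{\alpha}\geq c\,2^{Nt}e^{-(2-2t)k/r}  \label{5.2}
\end{equation}

Besides $dX_1$ and $dX_2$, the orbit covectors are generated by multiples of
$dy$, with coefficient at most $m(y)^{1/2}$, and by multiples of $dY$. In the
last stage the coefficient of $dY$ is at most $2^Nm(Y)$. Wedge products with no
factor from the last stage are at most $e^{c_2k}$, with $c_2$ independent of
$N$. The others are at most $c2^Nq$ or
$c2^Nm(Y)m(y)^{-1/2}|\nabla\omega|$, where $q=m(Y)/m(y)$. Moreover
\begin{equation*}
|\nabla\omega|\leq ce^{k/r}(1+\omega)
\leq ce^{k/r}\big(m(y)^{-1/2}+m(Y)^{-1/2}\big)
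\end{equation*}
Hence $\Lambda_n\lesssim e^{c_2k}+2^Ne^{k/r}(q+q^{1/2})$. For $0<s<1$,
H\"{o}lder's inequality on the two regions $|y|\geq\omega/2$ and
$|Y|\geq\omega/2$ gives
\begin{equation*}
\int q^sm(y)\,dy=\int m(y)^{1-s}m(Y)^sdy\leq c(1+\omega)^{-\min(s,1-s)}
\end{equation*}
Use this with $s=t$ and $s=t/2$. Because $r\gamma>2$, one has
$\int(1+\omega)^{-\gamma}dX\leq ce^{-2k/r}$. Taking for $N$ a large fixed
multiple of $k$,
\begin{equation*}
\int\Lambda_n^td\mu\lesssim2^{Nt}e^{-(2-t)k/r}
\end{equation*}
Comparison with (\ref{5.2}) gives $H_n-S_n\geq k/r-o(n)$. The two examples
establish:

\begin{proposition}
The estimate (\ref{3.10}) fails, for every $\alpha>1$, for a finite family of
analytic area-preserving diffeomorphisms of the two-torus. Without (T) it
fails, for every $0<\alpha<1$, for a finite family of analytic local
diffeomorphisms of the three-torus.
\end{proposition}

In the second example the decisive cells lie over a small disc of values of
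$X$. The disc is thin in two directions, whereas the derivative detects only
one of them. The same mechanism can be realized by a single conservative
system.

\medskip

\textit{A volume-preserving flow.} Fix $0<\alpha<1$ and put
\begin{equation*}
\gamma=\min(\alpha/4,\,t/8),\qquad\eta=\gamma/2,\qquad T=1/(t\eta)
\end{equation*}
Let $\Sigma$ be the unit tangent bundle of a closed surface of curvature $-1$,
and $\mathcal{G}$ its geodesic vector field. Take
$X\in(\mathbb{R}/\pi\mathbb{Z})^2$, $(q,p)\in(\mathbb{R}/2\pi\mathbb{Z})^2$,
$z\in\Sigma$ and $u=(\sin^2X_1+\sin^2X_2)^2$. Let $f$ be the time-one map of
\begin{equation}
\begin{array}{ll}
\dot X=0, & \dot q=\sin q\cos p,\\[2pt]
\dot p=-\cos q\sin p+u\sin q,\qquad & \dot z=T(1+\cos p)\,\mathcal{G}(z)
\end{array}
\label{5.3}
\end{equation}
The variables $(q,p)$ follow the Hamiltonian $h=\sin q\sin p+u\cos q$, so the
flow preserves volume. The four-torus of the variables $(X,q,p)$ is called the
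base. Up to time $n$, the point $z$ moves along its geodesic for a time
\begin{equation*}
\tau_n=2Tn-T\Theta,\qquad\Theta=\int_0^n(1-\cos p)\,ds
\end{equation*}

Let $\Lambda_n^0$ be the orbit expansion rate of the base. The invariant
coframe $(\omega^+,\omega^-,\omega^0)$ of the geodesic flow pulls back under
$f^k$ to $e^{\tau_k}\omega^+$, $e^{-\tau_k}\omega^-$ and $\omega^0+d\tau_k$.
The form $d\tau_k$ is a sum of $k$ bounded multiples of orbit covectors of the
base, and $0\leq\tau_k\leq\tau_n$. By (\ref{2.2}),
\begin{equation}
\Lambda_n\lesssim e^{\tau_n}\Lambda_n^0  \label{5.4}
\end{equation}

Let $\Lambda_n'$ be the expansion rate of the $(q,p)$ flow at fixed $u$, and
$\Lambda_n''$ that of the flow in the variables $(u,q,p)$. The latter is
regarded as a flow on a three-torus by writing $u=5\sin\zeta$. Flows on
surfaces have zero entropy \cite{Young}, so by the variational principle this
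flow also has zero entropy. For each $\varepsilon$ the three-torus is thus
covered by $\lesssim1$ balls $B_n(\cdot,\varepsilon)$. By (\ref{2.4}),
\begin{equation*}
\sup_u\int\Lambda_n'\,dq\,dp\lesssim1,\qquad
\int\Lambda_n''\,du\,dq\,dp\lesssim1
\end{equation*}
The motion depends on $X$ only through $u$, so (\ref{2.2}) gives
$\Lambda_n^0\lesssim\Lambda_n'+|\nabla u|\Lambda_n''$. The set $\{u\leq a\}$
has area at most $ca^{1/2}$, and the level curves of $u$ in it have length at
most $ca^{1/4}$. The coarea formula yields
\begin{equation}
\int_{\{u\leq a\}}\Lambda_n^0\lesssim a^{1/4},\qquad0<a\leq4  \label{5.5}
\end{equation}

The strip $0<q<\pi$ is invariant, and the symmetry $(q,p)\mapsto(-q,-p)$
reduces the other strip to it. In this strip let $w=\ln\tan(q/2)$. Then
\begin{equation*}
\dot w=\cos p,\qquad h=\frac{\sin p}{\cosh w}-u\tanh w
\end{equation*}
For integers $k,l\geq0$ let $\Omega_{kl}$ be the set of base points with
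$w(0)\leq-k$ and $w(n)\geq l$, a condition being omitted when its index is
zero. Put $j=\min(k,l)$. If $j\geq1$, conservation of $h$ gives
\begin{equation*}
u\tanh1-2e^{-k}\leq h\leq-u\tanh1+2e^{-l}
\end{equation*}
So in all cases $u\leq4e^{-j}$ on $\Omega_{kl}$. For fixed $X$, the two
conditions imply $q(0)\leq ce^{-k}$ and $\pi-q(n)\leq ce^{-l}$. By preservation
of area they define a set of area at most $ce^{-\max(k,l)}$. Hence
\begin{equation}
\mathrm{vol}(\Omega_{kl})\leq ce^{-k-l+j/2},\qquad
\int_{\Omega_{kl}}\Lambda_n^0\lesssim e^{-j/4}  \label{5.6}
\end{equation}

One now bounds the expansion exponent from above. Since
$w(n)-w(0)=n-\Theta$, the set $\{\Theta\leq\eta n\}$ is covered by the
$\Omega_{kl}$ with $k+l=\lfloor(1-\eta)n\rfloor-1$. On each of them $j\leq n/2$,
and H\"{o}lder's inequality with (\ref{5.6}) gives
\begin{equation*}
\int_{\Omega_{kl}}(\Lambda_n^0)^t\lesssim
e^{-\alpha(k+l)+j(\alpha/2-t/4)}\leq ce^{(-3\alpha/4+\eta-\gamma)n}
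\end{equation*}
On $\{\Theta>\eta n\}$ one has $e^{t\tau_n}\leq e^{(2Tt-1)n}$, while
$\int(\Lambda_n^0)^t\lesssim1$ by (\ref{5.5}). With (\ref{5.4}),
\begin{equation}
t\chi(\alpha)\leq2Tt-\frac{3\alpha}{4}-\frac{\gamma}{2}  \label{5.7}
\end{equation}

For the entropy, let $E$ be the set of points that at time $n/2$ satisfy
\begin{equation*}
|w|\leq1,\qquad|p|\leq e^{-n/2}/20,\qquad u\leq e^{-n/2}/20
\end{equation*}
Then $\mu(E)\geq ce^{-3n/4}$. On $E$ one has $|w(s)|\leq1+|s-n/2|$, so for
$0\leq s\leq n$
\begin{equation*}
|\sin p(s)|\leq(|h|+u)\cosh w(s)\leq\tfrac12e^{|s-n/2|-n/2}
\end{equation*}
By continuity $|p(s)|\leq\pi/6$, and $\Theta\leq\int_0^n\sin^2p\,ds\leq1$.

Let $\varepsilon=\mathrm{diam}\,\Phi$ and let $C$ be a cell that meets $E$. The
base orbits of its points stay within $c\varepsilon$ of one another during
$[0,n]$. They therefore satisfy $|w(n/2)|\leq2$ and
$\Theta\leq1+c\varepsilon n$. So the projection of $C$ lies in $\Omega_{kk}$
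with $k\geq n/2-c\varepsilon n-4$. Over a fixed base point, the points of $C$
stay $c\varepsilon$-close under the geodesic flow for a time $\tau_n$. They
fill a volume at most $ce^{-\tau_n}$ in $\Sigma$. By (\ref{5.6}),
\begin{equation*}
\mu(C)\leq c\exp\Big(-\Big(\frac34+2T-c\varepsilon\Big)n\Big)
\end{equation*}
Integrating (\ref{5.1}) over $E$ and letting $\varepsilon\rightarrow0$,
\begin{equation*}
tK_B(\alpha)\geq2Tt-\frac{3\alpha}{4}
\end{equation*}
Comparison with (\ref{5.7}) proves:

\begin{proposition}
For every $0<\alpha<1$ there is a real-analytic volume-preserving flow on a
closed seven-dimensional manifold whose time-one map satisfies
\begin{equation*}
K_B(\alpha)>\chi(\alpha)
\end{equation*}
For $\alpha=1/2$ one may take (\ref{5.3}) with $T=64$, and then
$K_B-\chi\geq1/16$.
\end{proposition}

The rate $\Lambda_n$ dominates the product of the expanding singular values of
$Df^n$. The inequality therefore remains strict if the generalized exponents
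are defined, as is customary, by the sum of the positive finite-time Lyapunov
exponents. Thus an absolutely continuous invariant measure is not enough for
(\ref{1.1}), even when both the density and the dynamics are analytic. The
present arguments do not decide the formula for a single volume-preserving
diffeomorphism in dimensions three to six when (T) fails, nor for invariant
densities that are merely integrable.

\begin{thebibliography}{99}

\bibitem{Fujisaka} H. Fujisaka, Prog. Theor. Phys. 70 (1983) 1264.

\bibitem{Benzi} R. Benzi, G. Paladin, G. Parisi and A. Vulpiani, J. Phys. A 18
(1985) 2157.

\bibitem{GP} P. Grassberger and I. Procaccia, Physica D 13 (1984) 34.

\bibitem{EP} J.-P. Eckmann and I. Procaccia, Phys. Rev. A 34 (1986) 659.

\bibitem{Pesin} Ya. B. Pesin, Russian Math. Surveys 32, no.~4 (1977) 55.

\bibitem{VM} R. Vilela Mendes, \textit{Beyond Lyapunov: Ergodic parameters and
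dynamical complexity}, arXiv:1008.2664.

\bibitem{Bessis} D. Bessis, G. Paladin, G. Turchetti and S. Vaienti, J. Stat.
Phys. 51 (1988) 109.

\bibitem{TV1} F. Takens and E. Verbitski, Nonlinearity 11 (1998) 771.

\bibitem{HV} N. Haydn and S. Vaienti, Ergodic Theory Dynam. Systems 30 (2010)
159.

\bibitem{Kawan} C. Kawan, \textit{Expanding and expansive time-dependent
dynamics}, arXiv:1410.2199.

\bibitem{GBP} P. Grassberger, R. Badii and A. Politi, J. Stat. Phys. 51 (1988)
135.

\bibitem{BCJ} E. Bru\'{e}, M. Colombo and C. J. P. Johansson, \textit{Pesin's
entropy formula for non-smooth maps and flows}, arXiv:2612.11268.

\bibitem{Kozlovski} O. S. Kozlovski, Ergodic Theory Dynam. Systems 18 (1998)
405.

\bibitem{Przytycki} F. Przytycki, Invent. Math. 59 (1980) 205.

\bibitem{Yomdin} Y. Yomdin, Israel J. Math. 57 (1987) 285.

\bibitem{Zang} Y. Zang, \textit{Entropy formula for surface diffeomorphisms},
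arXiv:2602.10033.

\bibitem{Gromov2} M. Gromov, Enseign. Math. 49 (2003) 217.

\bibitem{TV2} F. Takens and E. Verbitskiy, Israel J. Math. 127 (2002) 279.

\bibitem{Gromov1} M. Gromov, \textit{Entropy, homology and semialgebraic
geometry}, Ast\'{e}risque 145--146 (1987) 225.

\bibitem{Burguet1} D. Burguet, \textit{Entropy of physical measures for
$C^{\infty}$ smooth systems}, arXiv:1812.04308.

\bibitem{Christ} M. Christ, Internat. Math. Res. Notices (1998) 1033.

\bibitem{Burguet2} D. Burguet, \textit{Symbolic extensions in intermediate
smoothness on surfaces}, arXiv:1103.5843.

\bibitem{Warren} H. E. Warren, Trans. Amer. Math. Soc. 133 (1968) 167.

\bibitem{Ellis} R. S. Ellis, \textit{Entropy, Large Deviations, and Statistical
Mechanics}, Springer, 1985.

\bibitem{Young} L.-S. Young, Topology 16 (1977) 469.

\end{thebibliography}

\end{document}
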